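\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\rnni}{\mathrm{RNNI}}
\newcommand{\spr}{\mathrm{SPR}}
\newcommand{\hspr}{\mathrm{HSPR}}
\newcommand{\rspr}{\mathrm{RSPR}}
\newcommand{\tbr}{\mathrm{TBR}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Shortest paths between time trees]{Shortest paths between time trees: hardness of ranked SPR and TBR, and the curvature of $\mathrm t$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phylogenetic time trees record the order, or the actual times, of divergence events.
Collienne and Gavryushkin showed that shortest paths between ranked trees under nearest neighbour interchange can be found in quadratic time.
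They asked whether efficient algorithms also exist for ranked subtree prune and regraft ($\spr$), for ranked tree bisection and reconnection ($\tbr$), and for $\mathrm t$-space, the space of trees with real node heights.

We settle the first two cases.
Computing distances is $\np$-hard in every graph on ranked trees that lies between rank-preserving $\spr$ and $\tbr$, whatever weight is given to rank moves.

For $\mathrm t$-space we determine the curvature: it is $\cat$ for every number of leaves.
Equivalently, the orthoscheme complex of the partition lattice is $\cat$.
Hence every locally shortest path is the unique shortest path, and every sample of time trees has a unique mean, also when the leaves have different dates.
We show that this cannot be deduced by excluding short cycles of simplices.
Our proof represents trees as filtrations of a commutative algebra and derives the sign of the curvature from associativity.
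The complexity of computing these geodesics remains open.
\end{abstract}

\maketitle

Trees inferred in epidemiology and in divergence dating come with a time scale.
To compare such trees, to average them, or to analyse a search among them, one needs to understand shortest paths in a space that respects this scale.
For trees without times the picture is classical.
The $\spr$ and $\tbr$ distances are $\np$-hard to compute \cite{AS,BS}, while the continuous space of Billera, Holmes, and Vogtmann is $\cat$ \cite{BHV}, and this is the basis of the polynomial algorithm of Owen and Provan for its geodesics \cite{OP}.

These results need not carry over to time trees.
Collienne and Gavryushkin \cite{CG} discovered that ranking the nodes turns the $\np$-hard nearest neighbour interchange distance into a polynomial one, the $\rnni$ distance.
They ended with two questions about other spaces.
One asks for the complexity of ranked $\spr$ and $\tbr$ distances.
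Collienne, Whidden, and Gavryushkin \cite{CWG} later studied two ranked $\spr$ graphs, $\hspr$ and $\rspr$, and left their complexity open.

The other question asks whether geodesics can be computed efficiently in the $\mathrm t$-space of Gavryushkin and Drummond \cite[Problem~11]{GD}.
Any method that improves a path step by step needs to know that it cannot be trapped in a local optimum, which amounts to the $\cat$ property, or to uniqueness of geodesics.
The statement that $\mathrm t$-space has unique geodesics goes back to \cite{GD}.
As far as we know, the only argument given for it excludes short cycles of adjacent simplices.
This controls faces of codimension two, and an example in Section~\ref{sec:def} shows that such control is insufficient from five leaves on.
The difficulty is familiar in geometric group theory.
In its language, $\mathrm t$-space is the orthoscheme complex \cite{BM} of the lattice of partitions.
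Orthoscheme complexes are $\cat$ for modular lattices and semilattices \cite{HKS,CCHO,Hirai}, but the partition lattice is not modular.
For noncrossing partitions the same property is a conjecture of Brady and McCammond, with published proofs for up to seven points \cite{BM,HKS,Jeong}.

In this paper we answer the first question: a single reduction shows that $\hspr$, $\rspr$, and ranked $\tbr$ distances are all $\np$-hard (Theorem~\ref{thm:hard}).
We then prove that $\mathrm t$-space is $\cat$ in every dimension (Theorem~\ref{thm:cat}).
We do not obtain a polynomial algorithm for its geodesics.

The proof of Theorem~\ref{thm:cat} starts, as in \cite{BM,HKS}, by placing the space in a building.
Time trees become the filtrations of an algebra that satisfy $x(fg)\le\max(x(f),x(g))$.
We round off this constraint to $e^{x(fg)}\le e^{x(f)}+e^{x(g)}$ and study the second variation of energy for paths that press against it, as one does for manifolds with boundary \cite{ABB}.
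The method of Kempf and Ness \cite{KN} expresses the force exerted by the constraint through structure constants of an algebra.
Associativity and commutativity then turn the curvature term into a sum of squares, in the spirit of the Bochner formula of Siu \cite{Siu}.

\section{Definitions and background results}
\label{sec:def}

A \emph{ranked tree} is a rooted binary tree with $n$ labelled leaves whose internal nodes have distinct ranks $1,\dots,n-1$, increasing towards the root.
Leaves have rank $0$.
A \emph{rank move} swaps two consecutive ranks of non-adjacent nodes.
An \emph{$\hspr$ move at rank $t$} \cite{CWG} detaches the subtree below one child of the node of rank $t$ and suppresses that node.
It then reattaches the subtree, by a new node of rank $t$, to an edge whose ends have ranks below and above $t$.

The $\tbr$ distance $d_{\tbr}$ is taken after forgetting ranks and roots.
An \emph{agreement forest} of $T$ and $R$ is a partition of the leaves such that each block induces the same unrooted tree in $T$ and $R$, and the subtrees spanned by different blocks are vertex-disjoint in both.
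Allen and Steel \cite{AS} proved that the least number of blocks is $d_{\tbr}(T,R)+1$.

A \emph{regraft graph} $G$ is a family of edge-weighted graphs on ranked trees, one for each $n$, such that\\
(i) every $\hspr$ move is an edge of weight $1$;\\
(ii) the weight of every edge is at least the $\tbr$ distance between its ends.\\
Thus $d_{\tbr}\le d_G\le d_{\hspr}$.
Examples are $\hspr$ itself, the graph $\rspr$ obtained by adding rank moves (with any weight $\rho\ge0$), and the graphs obtained by adding $\spr$ or $\tbr$ moves of weight $1$ under any rule for reranking.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
$G$-SP\\
INSTANCE: Ranked trees $T$ and $R$ with the same leaves\\
FIND: The least weight $d_G(T,R)$ of a path between them
}}
\medskip

A \emph{time tree} is a ranked tree with heights $h_1\le\dots\le h_{n-1}$ assigned to its internal nodes in the order of their ranks.
Write $u_{ab}$ for the height of the most recent common ancestor of distinct leaves $a,b$, and identify time trees with the same $u$.
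For a closed interval $I\subseteq\R$ let $\T(I)$ be the set of time trees with heights in $I$.
The trees with a given ranked topology form a convex subset of Euclidean space with coordinates $h_t$, and $\T(I)$ carries the resulting path metric.
The \emph{$\mathrm t$-space} of \cite{GD} is $\T([0,H])$, a finite simplicial complex.
Clipping heights to a subinterval does not increase lengths, so every $\T(I)$ is isometrically embedded in $\T=\T(\R)$.

A \emph{geodesic} is a shortest path traversed at constant speed.
A geodesic space is $\cat$ if no triangle in it is fatter than the Euclidean triangle with the same side lengths.
We use the following facts from \cite[I.7, II.5.4, II.11.1]{BH}.
In a finite connected Euclidean complex, geodesics exist and consist of finitely many segments, each inside a simplex.
Such a complex is $\cat$ if and only if its geodesics are unique.
Gluing two $\cat$ spaces along a complete convex subspace gives a $\cat$ space.

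It is not enough to check that the cycles of simplices around faces of codimension two have total angle at least $2\pi$, because every subcomplex inherits this condition.
Take $n=5$ and keep only the ranked topologies without the cluster $\{1,2\}$.
This subcomplex is the orthoscheme complex of the lattice of partitions that do not have $\{1,2\}$ as a block.
The six partitions whose only non-trivial blocks are
\[
123,\quad 1234,\quad 124,\quad 1245,\quad 125,\quad 1235
\]
form a spindle in the sense of \cite{BM}, of length $6\arccos(1/\sqrt3)<2\pi$.
A bounded graded poset of rank four with such a short spindle does not have a $\cat$ orthoscheme complex \cite{BM}.

\section{Ranked $\spr$ and $\tbr$ distances are $\np$-hard}

In this section we encode a pair of perfect matchings in a shortest path.
We begin with a variant of the multistage matching problem \cite{BELP}.
Bipartite graphs are subsets of $[k]\times[k]$, and $\mathrm{Id}=\{(a,a):a\in[k]\}$.

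\begin{proposition}
\label{prop:match}
Let $H_1,H_2$ be bipartite graphs that have perfect matchings, are disjoint from $\mathrm{Id}$, and intersect in a matching $C$.
It is $\np$-hard to compute the maximum $\opt$ of $|M_1\cap M_2|$ over perfect matchings $M_1\subseteq H_1$ and $M_2\subseteq H_2$.
\end{proposition}

\begin{proof}
Take an instance of \textsc{Max-2Sat} \cite{GJS} with at least four clauses, each having two occurrences of literals.
Let $C$ have one edge for every occurrence.
For each variable, connect its edges of $C$ by paths through new vertices into an even cycle, so that the positive occurrences lie in one perfect matching of the cycle and the negative ones in the other.
Put these cycles in $H_1$.
For each clause, use two new vertices to make its two edges of $C$ opposite sides of a hexagon.
Put these hexagons in $H_2$.

By Hall's theorem, a bipartite graph of maximum degree $d$ with two sides of equal size at least $2d$ has a perfect matching in its complement.
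We can therefore match the new vertices of $H_1$ among themselves by edges outside $H_1$, which we add to $H_2$, and vice versa.
We can also find a perfect matching disjoint from $H_1\cup H_2$ and label the vertices so that it is $\mathrm{Id}$.
Now $M_1$ chooses a truth assignment and $M_2$ chooses one literal in each clause, so $\opt$ is the maximum number of satisfied clauses.
\end{proof}

\begin{theorem}
\label{thm:hard}
$G$-SP is $\np$-hard for every regraft graph $G$.
\end{theorem}

\begin{proof}
Take $H_1,H_2$ as in Proposition~\ref{prop:match}, and set $S=2k+4$ and $W=12Sk+1$.
A \emph{round} of a graph lists each of its edges once.
In a round of $H_1$ the edges of $C$ come first, and in a round of $H_2$ they come last.
A \emph{stage} consists of $W$ rounds of one graph.
A \emph{dummy round} is the list $(0,1),\dots,(0,k)$.
Let $(a_1,b_1),\dots,(a_L,b_L)$ consist of $S$ repetitions of
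\[
\text{dummy round, stage of }H_1,\text{ dummy round, stage of }H_2,\text{ dummy round, stage of }\mathrm{Id}.
\]

The trees $T$ and $R$ have leaves $o_0,\dots,o_k$ and $z_1,\dots,z_L$.
Each is built from $k+1$ caterpillars, called \emph{rails}, where rail $a$ starts with $o_a$.
The node of rank $t\le L$ attaches $z_t$ to rail $a_t$ in $T$ and to rail $b_t$ in $R$.
The last $k$ nodes join the rails in the same way in both trees.
We will show that
\begin{equation}
\label{eq:sandwich}
d_0-(2k+3)\le d_{\tbr}(T,R)\le d_{\hspr}(T,R)\le d_0,
\end{equation}
where $d_0=L-3S(W-1)k-S\cdot\opt$.
Since $S>2k+3$, the distance $d_G(T,R)$ then determines $\opt$.

\smallskip
\noindent\textbf{Upper bound.}
Let $\sigma$ be a permutation of the rails that fixes $0$.
Let $T(t,\sigma)$ be the tree that looks like $R$ up to rank $t$ and like $T$ above it, with the lower part of rail $\sigma(a)$ of $R$ continuing as rail $a$ of $T$.
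Then $T(0,\mathrm{id})=T$ and $T(L,\mathrm{id})=R$.
The trees $T(t-1,\sigma)$ and $T(t,\sigma)$ are equal if $\sigma(a_t)=b_t$, and otherwise differ by one move of $z_t$.

In a dummy round we can also change $\sigma$ by a cycle.
Let $e_1,\dots,e_c$ be distinct non-zero rails of $T$ with $\sigma(e_c)=b_t$, and make the following moves at rank $t$.
Move $z_t$ to rail $e_1$.
Move its new sibling, the subtree $\sigma(e_1)$, to rail $e_2$.
Move the subtree $\sigma(e_2)$ to rail $e_3$, and so on.
Finally move $\sigma(e_c)$ to rail $e_1$, where it joins $z_t$.
This takes $c$ additional moves.
So in one dummy round we can pass from any matching $M$ to any matching $M'$ with $|M\setminus M'|$ additional moves.

Use an optimal pair $M_1,M_2$ in the stages of $H_1,H_2$, and use $\mathrm{Id}$ in its own stages.
The total number of moves is $L-3SWk+S(3k-\opt)=d_0$.

\smallskip
\noindent\textbf{Lower bound.}
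Take a smallest agreement forest, and cut it along the top edge of every rail of both trees.
Each cut divides at most one block, along a split that the two trees share on this block.
We obtain an agreement forest with at most $d_{\tbr}(T,R)+2k+3$ blocks, in which all leaves $z_t$ of a block have the same pair $(a_t,b_t)$.
A \emph{link} is an interval $(s,t)$ such that $z_s,z_t$ are consecutive leaves of a block.
The number of blocks is at least $L$ minus the number of links.
So it suffices to show that there are at most $3S(W-1)k+S\cdot\opt$ links.

Links on the same rail of either tree are disjoint.
Every link spans a boundary between two rounds, and at most $k$ links span any one boundary.
Call a link \emph{short} if it spans only one boundary.
There are $3S(W-1)$ \emph{internal} boundaries, those inside a stage, and fewer than $6S$ others.
A \emph{checkpoint} is an internal boundary spanned by $k$ short links.
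The pairs of these links form a perfect matching in the graph of the stage.

Suppose that some stage has no checkpoint.
Share each link equally among the boundaries it spans.
Every internal boundary of that stage receives at most $k-\frac12$.
So there are at most $3S(W-1)k+6Sk-\frac{W-1}{2}=3S(W-1)k$ links, as required.

Otherwise fix a checkpoint in each stage.
Assign every link that spans an internal boundary to one such boundary.
For each rail of $R$ this assignment is injective.
Any other link, called a \emph{bridge}, joins the last round of a stage to the first round of the next.
These must be stages of $H_1$ and $H_2$, and the pair of the bridge is some $c=(a,b)\in C$.
Let $M_1,M_2$ be the matchings at the two checkpoints.
In total, at most $S\cdot\opt$ bridges satisfy $c\in M_1\cap M_2$.

Suppose that $c\notin M_1$.
We claim that some internal boundary between the checkpoint and the bridge has no link of rail $b$ assigned to it.
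If not, each of these boundaries is spanned by a short link on rail $b$.
The pair $c$ is the first pair on rail $b$ in every round of $H_1$.
Going backwards from the bridge, all these links therefore have the pair $c$, and so does the link at the checkpoint.
This contradicts $c\notin M_1$.
The case $c\notin M_2$ is symmetric.
So every remaining bridge is compensated by an unused pair of a rail and an internal boundary, and different bridges give different pairs.
This proves~\eqref{eq:sandwich}.
\end{proof}

\section{Time trees as filtrations of an algebra}
\label{sec:filt}

In this section we replace $\T$ by a slightly larger space with convex constraints, and paths by finite sequences.

Let $m=n-1$, and let $V\cong\R^m$ be the algebra of real functions on the leaves that vanish at the last leaf, with pointwise multiplication.
A \emph{filtration} is a function $x\colon V\setminus\{0\}\to\R$, extended by $x(0)=-\infty$, whose sublevel sets are subspaces.
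A basis $f_1,\dots,f_m$ \emph{splits} $x$ if $x(\sum\lambda_pf_p)=\max\{x(f_p):\lambda_p\ne0\}$.
The sorted list of the values $x(f_p)$ is the \emph{spectrum} of $x$.

Any two filtrations $x,x'$ are split by a common basis, and the multiset of pairs $(x(f_p),x'(f_p))$ does not depend on this basis.
It can be read off from any flag $\Psi$ containing the sublevel sets of $x$.
On each quotient $\Psi_j/\Psi_{j-1}$, the function $x'$ \emph{induces} a filtration by taking the minimum over representatives, and the values in its spectrum are paired with the value of $x$ on $\Psi_j\setminus\Psi_{j-1}$.
Put
\[
D(x,x')^2=\sum_p\bigl(x(f_p)-x'(f_p)\bigr)^2.
\]
With the metric $D$, filtrations form the product of a line and the Euclidean cone over the spherical building of $V$.
This is a complete $\cat$ space, and its geodesics interpolate the values linearly in a common splitting basis \cite[II.3.14, II.10A]{BH}.
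Note that $|x(f)-x'(f)|\le D(x,x')$ for all $f\ne0$.
If $D(x,x')$ is less than half of every non-zero gap in the spectrum of $x$, then every sublevel set of $x$ is one of $x'$.

The subspaces of $V$ closed under multiplication are the spaces of functions constant on the blocks of a partition of the leaves.
Hence the formula $x(f)=-\min\{u_{ab}:f(a)\ne f(b)\}$ identifies $\T$ with
\[
K=\{x: x(fg)\le\max(x(f),x(g))\text{ for all }f,g\}.
\]
Ranked topologies correspond to complete flags of subalgebras, and the spectrum consists of the negated node heights.
So $D$ is the Euclidean metric on each ranked topology, and it is at most the path metric of $\T$.
Every point of $K$ shares a ranked topology with each sufficiently $D$-close point of $K$.
By a covering argument, the length of a path in $\T$ is therefore equal to its $D$-length.

The larger space is
\[
Y=\{x: e^{x(fg)}\le e^{x(f)}+e^{x(g)}\text{ for all }f,g\}\supseteq K.
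\]

\begin{proposition}
\label{prop:near}
Every point of $Y$ is within $D$-distance $\sqrt m\log m$ of $K$.
\end{proposition}

\begin{proof}
Replace each sublevel set $U$ of $x\in Y$ by the subalgebra it generates, which is $U+U^2+\dots+U^m$.
The resulting $\bar x\in K$ satisfies $\bar x\le x\le\bar x+\log m$.
\end{proof}

Given a basis of an algebra, write $f_pf_q=\sum_rc^r_{pq}f_r$, and call the set of triples $(p,q,r)$ with $c^r_{pq}\ne0$ its \emph{support}.
If the basis splits $x$ and $y_p=e^{x(f_p)}$, then $x\in Y$ if and only if $y_r\le y_p+y_q$ on the support.
So $Y$ is convex in the variable $y=e^x$.

Fix two endpoints in $K$ and a number $E_0>0$.
For an integer $N$, a \emph{discrete path} is a sequence $\gamma=(x_0,\dots,x_N)$ in $Y$ with these endpoints.
Its \emph{energy} is
\[
E(\gamma)=N\sum_{i=1}^ND(x_{i-1},x_i)^2.
\]
Choose a compact interval whose interior contains all numbers within $\sqrt{E_0}$ of the spectra of the endpoints.
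Let $\Omega$ be the set of discrete paths with all spectra in this interval.
This restriction is inactive near paths of energy at most $E_0$.
By convexity, $\Omega$ is a bounded complete $\cat$ space for the metric
\[
\delta(\gamma,\gamma')^2=\sum_iD(e^{x_i},e^{x'_i})^2,
\]
and $E$ is Lipschitz on it.

For complete flags $\Phi_0,\dots,\Phi_N$, the paths in $\Omega$ such that $\Phi_i$ contains the sublevel sets of $x_i$ for all $i$ form a \emph{cell}.
With the spectra of the $e^{x_i}$ as coordinates, a cell is a convex polytope on which $\delta$ is Euclidean and $E$ is smooth.
The polytope and the function are determined by the supports of bases adapted to the flags and by the relative positions of consecutive flags.
So there are infinitely many cells but only finitely many \emph{types} of cell.
Every $\gamma$ shares a cell with each path in a ball around it, whose radius depends only on the spectra of $\gamma$.
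We call $\gamma$ \emph{critical} if $E$ has non-negative derivative along every geodesic of $\Omega$ leaving $\gamma$.

\begin{proposition}
\label{prop:semi}
For each $N$ there is $\kappa>0$ such that $E(\gamma_s)+\kappa s^2/2$ is convex along every unit speed geodesic $\gamma_s$ of $\Omega$.
\end{proposition}

\begin{proof}
Fix two bases, and let $e^x$ and $e^{x'}$ be split by them with variable values $y_p$ and $y'_p$.
The function $D(x,x')^2$ is continuous.
On each region cut out by the walls $y_p=y_q$ and $y'_p=y'_q$, it equals $\sum_p(\log y_p-\log y'_{\pi(p)})^2$ for a permutation $\pi$.
These functions have bounded second derivatives in our range of values.
By continuity, it suffices to consider segments that cross one wall at a time, and to show that all kinks are convex.

Consider the wall $y_p=y_q$.
On the two-dimensional quotient spanned by $f_p$ and $f_q$, the filtration $x'$ induces two values $\beta_1<\beta_2$, and $\beta_1$ is taken on a single line.
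If $f_p$ or $f_q$ lies on this line, then $\pi$ is the same on both sides of the wall.
Otherwise, on both sides the smaller of $y_p,y_q$ is paired with $\beta_2$.
This is the more expensive pairing, so near the wall $D(x,x')^2$ is the maximum of two smooth functions.
\end{proof}

\section{An inequality for commutative algebras}

In this section we prove the inequality that will give the sign of the curvature.

Let $B$ be a commutative associative real algebra of dimension $m$, not necessarily with a unit, graded by an abelian group.
Fix the degrees $\deg1,\dots,\deg m$ of a homogeneous basis, and call every homogeneous basis with these degrees a \emph{graded basis}.
A triple $(p,q,r)$ is \emph{resonant} if $\deg p+\deg q=\deg r$.
Fix a positive vector $y\in\R^m$ such that $y_p$ depends only on $\deg p$, and $y_r=y_p+y_q$ for all resonant triples.
Call $Z\in\R^m$ \emph{balanced} if
\[
y_rZ_r=y_pZ_p+y_qZ_q\quad\text{for all resonant triples.}
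\]
Vectors are multiplied coordinatewise and identified with diagonal matrices.
All norms and inner products of vectors, matrices, and tensors are the entrywise Euclidean ones.
We write $\Delta Z(p,q)=Z_p-Z_q$, and $\Delta Z^2$ for the square of this function.

Given a graded basis and a symmetric function $g(p,q)$ of the degrees, define
\[
M(g)_{rs}=y_r\Bigl(\sum_{p,q}g(p,q)\,c^r_{pq}c^s_{pq}-2\sum_{p,q}g(r,q)\,c^p_{rq}c^p_{sq}\Bigr).
\]
This entry vanishes unless $\deg r=\deg s$, so $M(g)$ is a symmetric matrix.

\begin{proposition}
\label{prop:sos}
If $X$ and $J$ are balanced and depend only on the degree, then
\begin{align}
\ip{M(\Delta X^2)}{M(\Delta J^2)}-|M(\Delta X\Delta J)|^2&\ge0,\label{eq:one}\\
\ip{M(\Delta X^2)}{M(1)}&\ge0.\label{eq:two}
\end{align}
\end{proposition}

\begin{proof}
For~\eqref{eq:one}, let $Q$ be twice the left side, put $\xi_p=(X_p,J_p)$, and let $\varphi(p,q;u,v)=\det(\xi_p-\xi_q,\xi_u-\xi_v)$.
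For~\eqref{eq:two}, let $Q$ be the left side and let $\varphi(p,q;u,v)=X_p-X_q$.
Exchanging $p$ and $q$ changes the sign of $\varphi$.
Exchanging $u$ and $v$ multiplies it by $\varepsilon$, where $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second.
Define
\[
S_{pquv}=\sum_ry_r\,\varphi(p,q;u,v)\,c^r_{pq}c^r_{uv},\qquad
T_{pquv}=\sum_ry_r\,\varphi(r,q;u,r)\,c^p_{ur}c^v_{rq}.
\]
In each sum, all non-zero terms have the same degree of $r$.

Below, $\sum^*$ runs over ordered triples of basis vectors with non-zero product, and each term is weighted by the squared norm of that product.
We denote the degrees of the three vectors by $1,2,3$, and those of their products by $12$, $23$, and $123$.
Multiplying out the two parts of $M$ gives
\[
Q=|S|^2+4|T|^2-2{\sum}^*y_{12}^2\bigl[\varphi(1,2;12,3)^2+\varphi(12,3;1,2)^2\bigr].
\]
We compare this with
\[
P=\sum_{p,q,u,v}\bigl(S_{pquv}-T_{pquv}+T_{qpuv}-\varepsilon T_{pqvu}+\varepsilon T_{qpvu}\bigr)^2\ge0.
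\]
The product $T_{pquv}T_{qpvu}$ vanishes, because the first factor requires $y_v>y_q$ and the second requires $y_q>y_v$.
By symmetry, therefore,
\[
P=|S|^2+4|T|^2-8\sum S_{pquv}T_{pquv}+4\varepsilon\sum T_{pquv}T_{pqvu}-4\sum T_{pquv}T_{qpuv}.
\]
In each of the last three sums, the structure constants contract to the inner product of two ways of multiplying the same three basis vectors.
By associativity and commutativity the two ways agree, so
\begin{align*}
\sum S_{pquv}T_{pquv}&={\sum}^*y_{123}\,y_2\,\varphi(12,3;1,23)\,\varphi(2,3;1,2),\\
\sum T_{pquv}T_{pqvu}&={\sum}^*y_1y_3\,\varphi(1,2;23,1)\,\varphi(3,2;12,3),\\
\sum T_{pquv}T_{qpuv}&={\sum}^*y_1y_3\,\varphi(1,23;2,1)\,\varphi(3,12;2,3).
\end{align*}
Hence $Q-P=\sum^*\Lambda$, where
\begin{align*}
\Lambda={}&8y_{123}\,y_2\,\varphi(12,3;1,23)\varphi(2,3;1,2)
-2y_{12}^2\bigl[\varphi(1,2;12,3)^2+\varphi(12,3;1,2)^2\bigr]\\
&-4y_1y_3\bigl[\varepsilon\,\varphi(1,2;23,1)\varphi(3,2;12,3)-\varphi(1,23;2,1)\varphi(3,12;2,3)\bigr].
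\end{align*}
The weight in $\sum^*$ is symmetric, so it suffices to show that the sum of $\Lambda$ over the six orderings of a triple is non-negative.
By homogeneity we may assume $y_1+y_2+y_3=1$.

\smallskip
\noindent\textbf{Case 1.} Inequality~\eqref{eq:one}.
Put $\alpha=\xi_1-\xi_2$, $\beta=\xi_2-\xi_3$, and $\omega=\det(\beta,\alpha)$.
The number $\omega^2$ does not depend on the ordering.
Since $X$ and $J$ are balanced,
\[
\xi_{12}-\xi_3=\beta+\frac{y_1}{y_{12}}\alpha,\qquad
\xi_1-\xi_{23}=\alpha+\frac{y_3}{y_{23}}\beta.
\]
Substituting, and using $y_{12}y_{23}=y_2+y_1y_3$, we get
\[
\Lambda=\omega^2\Bigl(8\,\frac{y_2^2-y_1^2y_3^2}{y_{12}y_{23}}-4y_{12}^2\Bigr)
=\omega^2\bigl(8(y_2-y_1y_3)-4(y_1+y_2)^2\bigr).
\]
With $e_2=y_1y_2+y_2y_3+y_1y_3$, the cyclic sum of the last bracket is $8(1-e_2)-4(2-2e_2)=0$.

\smallskip
\noindent\textbf{Case 2.} Inequality~\eqref{eq:two}.
Subtract a constant from $X$ so that the numbers $\mu_i=y_iX_i$, for $i=1,2,3$, sum to zero.
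Put $w_i=1-y_i$.
Then $X_3-X_{12}=X_3/w_3$, and similarly for the other indices.
A quarter of the sum of $\Lambda$ over the six orderings is
\[
2\sum_i\frac{X_i^2}{w_i}+2\sum_{i<j}\frac{\mu_i\mu_j}{w_iw_j}
-\sum_{i<j}(y_i+y_j-y_iy_j)(X_i-X_j)^2-\sum_iX_i^2.
\]
The third sum equals $\sum_iX_i^2+2\sum_iy_iX_i^2$.
Since $1/w_i-1-y_i=y_i^2/w_i$, the whole expression is
\[
2\sum_i\frac{\mu_i^2}{w_i}+2\sum_{i<j}\frac{\mu_i\mu_j}{w_iw_j}
=\frac{2\,(y_2y_3\mu_1^2+y_1y_3\mu_2^2+y_1y_2\mu_3^2)}{w_1w_2w_3}\ge0,
\]
where the equality uses $\mu_1+\mu_2+\mu_3=0$.
\end{proof}

In the next statement, $X$ and $A$ will be the velocity and acceleration of a path, and $J$ and $U$ will be a variation of the path and its derivative.

\begin{proposition}
\label{prop:curv}
Let $X,J,A,U\in\R^m$, where $X,J,A$ depend only on the degree.
Suppose that $X$, $J$, $A+X^2$, and $U+XJ$ are balanced.
Suppose also that, for every graded basis and every $w\in\R^m$,
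\begin{equation}
\label{eq:stable}
w_r\le w_p+w_q\text{ on the support}\quad\Longrightarrow\quad\ip{A/y}{w}\le0.
\end{equation}
Then $|U|^2+\ip{A}{J^2}\ge0$.
\end{proposition}

\begin{proof}
For every vector $Z$,
\begin{equation}
\label{eq:pairing}
\ip{M(g)}{Z}=\sum_{p,q,r}g(p,q)\,(c^r_{pq})^2\,(y_rZ_r-y_pZ_p-y_qZ_q).
\end{equation}
Put $[g]=\sum g(p,q)(c^r_{pq})^2\,y_py_q/y_r$.
Taking $Z=y$ shows that
\begin{equation}
\label{eq:pointed}
\ip{M(g)}{y}\ge2[g]\min_py_p\quad\text{whenever }g\ge0.
\end{equation}

Fix $\eta>0$ and let $g_0=\Delta X^2+\eta$.
We first find structure constants with $M(g_0)=A$, following Kempf and Ness.
Invertible degree-preserving matrices $h$ act on structure constants by $(hc)(f,f')=h\,c(h^{-1}f,h^{-1}f')$.
Writing $h_\lambda$ for the block of degree $\lambda$, let
\[
F(h)=\sum_{p,q,r}g_0(p,q)\bigl((hc)^r_{pq}\bigr)^2-2\sum_\lambda\frac{A_\lambda}{y_\lambda}\log|\det h_\lambda|.
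\]
We claim that $F$ is bounded below.
Write $h=k'e^wk$ with $k,k'$ orthogonal and $w$ diagonal; the factor $k'$ does not affect $F$.
For a triple $e=(p,q,r)$ let $\nu_e$ be the vector with $\ip{\nu_e}{w}=w_r-w_p-w_q$.
By~\eqref{eq:stable} and Farkas' lemma, $A/y=\sum_e\theta_e\nu_e$ with $\theta_e\ge0$, where $e$ runs over the support of $kc$.
These structure constants stay away from zero in a neighbourhood of $k$.
So on this neighbourhood, for some $\tau>0$ and all $w$,
\[
F\ge\sum_e\bigl(\tau\exp(2\ip{\nu_e}{w})-2\theta_e\ip{\nu_e}{w}\bigr),
\]
which is bounded below.
The claim follows by compactness of the orthogonal group.

A smooth function bounded below on a complete Riemannian manifold has points with arbitrarily small gradient.
We apply this with a right-invariant metric on the group.
For symmetric $W$, the derivative of $F(e^{sW}h)$ at $s=0$ is $2\ip{y^{-1}(M(g_0)-A)}{W}$, where $M$ is computed from $hc$.
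Thus $M(g_0)\to A$ along a sequence of $h$.
By~\eqref{eq:pointed}, the constants $hc$ stay bounded along this sequence.
A limit point defines a commutative associative algebra with the same degrees and with $M(g_0)=A$.
From now on we use this algebra.

By~\eqref{eq:pairing}, balanced vectors $Z,Z'$ satisfy $\ip{M(g)}{Z}=0$ and $\ip{M(g)}{ZZ'}=-[g\,\Delta Z\Delta Z']$.
The hypotheses therefore give
\[
\ip{M(g)}{A}=[g\,\Delta X^2],\qquad\ip{M(g)}{U}=[g\,\Delta X\Delta J].
\]
Put $\Sigma=[\Delta X^2\Delta J^2]$ and $M_0=M(\Delta X\Delta J)$.
Then
\[
|U|^2\ge2\ip{M_0}{U}-|M_0|^2=2\Sigma-|M_0|^2,\qquad
\ip{A}{J^2}=-\Sigma-\eta[\Delta J^2].
\]
Moreover $\Sigma=\ip{M(\Delta J^2)}{M(\Delta X^2)+\eta M(1)}\ge|M_0|^2$ by Proposition~\ref{prop:sos}.
Hence
\[
|U|^2+\ip{A}{J^2}\ge-\eta[\Delta J^2].
\]

It remains to let $\eta\to0$.
Applying~\eqref{eq:pointed} to $g_0$ bounds $[\Delta X^2]$ independently of $\eta$.
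By~\eqref{eq:two},
\[
\eta|M(1)|^2\le\ip{M(1)}{A}=[\Delta X^2].
\]
Applying~\eqref{eq:pointed} to $g=1$ now gives $[1]=O(\eta^{-1/2})$, so $\eta[\Delta J^2]\to0$.
\end{proof}

\section{$\mathrm t$-space is $\cat$}

In this section we return to the discrete paths of Section~\ref{sec:filt}.
We show that every critical path is a strict local minimum of the energy.
It follows that no energy barrier separates two paths, and from this we deduce that geodesics are unique.

\begin{proposition}
\label{prop:second}
Fix the endpoints and $E_0$.
The following holds for all sufficiently large $N$.
Let $\gamma_s$ be a non-constant geodesic of $\Omega$ starting at a critical path of energy at most $E_0$.
If the first derivative of $E(\gamma_s)$ vanishes at $s=0$, then the second derivative is positive.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples for arbitrarily large $N$.
We will apply Proposition~\ref{prop:curv} at almost every time along their limit.

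\smallskip
\noindent\textbf{Step 1.} Coordinates.
For small $s$, the $i$th point of $\gamma_s$ is split by a fixed basis, with values $x_p+\log(1+sJ_p)$.
Put $y_p=e^{x_p}$, give the $p$th basis vector the degree $(y_p,y_pJ_p)\in\R^2$, and order degrees lexicographically.
They define a flag $\Psi_i$, which is the flag of sublevel sets for all small $s>0$.
Since these points lie in $Y$, we have $\deg r\le\deg p+\deg q$ on the support.
So the sum of the successive quotients of $\Psi_i$ is a graded commutative associative algebra $B_i$.
Its structure constants are those of $V$ for which equality holds.

For $0<i<N$, choose in each quotient of $\Psi_i$ a basis adapted to both flags induced by $\Psi_{i-1}$ and $\Psi_{i+1}$.
We call the result the \emph{chosen basis} of $B_i$.
Each of its vectors has a pair of values $(x,J)$ at each of the times $i-1,i,i+1$.
The multiset of values at times $i,i+1$ is the same whether it is read in $B_i$ or in $B_{i+1}$.
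So we can number the chosen bases consistently and obtain vectors $x(i),J(i)\in\R^m$, with $J(0)=J(N)=0$, such that
\[
E(\gamma_s)=N\sum_i|x_s(i)-x_s(i-1)|^2,\qquad x_s(i)=x(i)+\log(1+sJ(i)).
\]
Put $y(i)=e^{x(i)}$, $v^\pm(i)=x(i\pm1)-x(i)$, and $A(i)=N^2(v^+(i)+v^-(i))$.
Rescale $s$ so that $N\sum_i|J(i)-J(i-1)|^2=1$.
After summation by parts, the assumption on the second derivative reads
\begin{equation}
\label{eq:negative}
1+\frac1N\sum_i\ip{A(i)}{J(i)^2}\le0.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Optimality.
Take any graded basis of $B_i$ and any $w$ with $w_r\le w_p+w_q$ on its support.
Lift the basis to $V$, and replace $J(i)$ by $J(i)+\sigma w/y(i)$ in this basis, for a small $\sigma>0$.
For small $s$ the new point still lies in $Y$, and its flag refines $\Psi_i$.
The first derivative of the energy was zero and is now non-negative, by criticality.
Therefore
\begin{equation}
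\label{eq:opt}
\sum_p\frac{w_p}{y_p(i)}\bigl(v^+_{\pi_+(p)}(i)+v^-_{\pi_-(p)}(i)\bigr)\le0,
\end{equation}
where the degree-preserving permutations $\pi_\pm$ describe how the refined flag is paired with $\Psi_{i\pm1}$.
For the chosen basis, both can be taken to be the identity.

The filtration $e^{x_{i\pm1}}$ is subadditive on products, and hence so is the filtration it induces on homogeneous elements of $B_i$.
So $w=y(i\pm1)-y(i)$ is allowed for the chosen basis, which gives $\ip{A(i)}{e^{v^\pm(i)}-1}\le0$.
Adding the two inequalities, we get
\begin{equation}
\label{eq:acc}
|A(i)|^2\le-\ip{A(i)}{b(i)},\qquad b(i)=N^2\sum_\pm\bigl(e^{v^\pm(i)}-1-v^\pm(i)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} The limit.
For $N\ge E_0$ we have $|v^\pm(i)|\le1$, so
\[
|A(i)|\le|b(i)|\le|Nv^+(i)|^2+|Nv^-(i)|^2.
\]
The velocities $Nv^+(i)$ thus have total variation $\frac1N\sum_i|A(i)|\le2E_0$, and their mean square is at most $E_0$.
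So they are bounded independently of $N$, and then so are the $A(i)$.

Place the index $i$ at time $i/N$ and pass to a subsequence.
Then $x(i)$ converges uniformly to a function $x(t)$, the velocities converge uniformly to a Lipschitz function $X=\dot x$, and $A(i)$ converges weakly to $A=\dot X$.
Also $J(i)$ converges uniformly to an absolutely continuous function $J(t)$ with $J(0)=0$.
By~\eqref{eq:negative},
\begin{equation}
\label{eq:limit}
\int_0^1|\dot J|^2\,dt\le1\le-\int_0^1\ip{A}{J^2}\,dt.
\end{equation}
Write $y=e^x$.

The zeros of a function at which it has a non-zero derivative are isolated, hence countable.
So almost every $t\in(0,1)$ has the following properties.
\begin{enumerate}
\item $X$ and $J$ are differentiable at $t$.
\item If $x_p(t)=x_q(t)$, then $X_p(t)=X_q(t)$ and $A_p(t)=A_q(t)$.
\item Call a triple \emph{tight} if $y_r=y_p+y_q$ and $y_rJ_r=y_pJ_p+y_qJ_q$ at $t$.
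Then, on all tight triples, $y_rZ_r=y_pZ_p+y_qZ_q$ holds at $t$ for $Z=X$, $Z=A+X^2$, and $Z=\dot J+XJ$.
\end{enumerate}
Fix such a $t$.
When $N$ is large and $i/N$ is close to $t$, every resonant triple of $B_i$ is tight.

\smallskip
\noindent\textbf{Step 4.} Choice of an algebra.
Here $o(1)$ refers to $N\to\infty$ and $i/N\to t$.
By~\eqref{eq:opt} for the chosen basis and Farkas' lemma, $A(i)/y(i)$ is a combination of the vectors $\nu_e$ of tight triples.
So it is orthogonal to $y(t)(A(t)+X(t)^2)$.
Since $b(i)=X(t)^2+o(1)$, inequality~\eqref{eq:acc} becomes $|A(i)|^2\le\ip{A(i)}{A(t)}+o(1)$, that is,
\[
|A(i)-A(t)|^2\le\ip{A(t)-A(i)}{A(t)}+o(1).
\]
Average over $|i/N-t|<\tau$, and let first $N\to\infty$ and then $\tau\to0$.
The average of $A(i)$ tends to $\dot X(t)=A(t)$, so the average of the left side tends to zero.
Hence, along a subsequence, there are blocks of $m^2+3$ consecutive indices on which $i/N\to t$ and $A(i)\to A(t)$.

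For each pair $p,q$, consider the sequence $N^2(x_p(i)-x_q(i))$ on the block.
We may assume that the positions of its zeros do not depend on $N$.
If it has a zero, then its second differences tend to zero, by property~(2).
If it has two zeros, it therefore tends to zero on the whole block.
Choose an interior index $i$ of the block that is not the only zero of any of these sequences.
Then $N^2(v_p^\pm(i)-v_q^\pm(i))\to0$ whenever $p$ and $q$ have the same degree in $B_i$.
So, after multiplication by $N^2$, the permutations in~\eqref{eq:opt} have no effect in the limit.

There are finitely many possibilities for the partition of the indices by degree, for the set of resonant triples, and for the family of supports of all graded bases of $B_i$.
Pass to a subsequence on which these are constant, and let $B$ be any one of its algebras.
In the limit, \eqref{eq:opt} is condition~\eqref{eq:stable} for $B$, $y(t)$, and $A(t)$.
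By properties~(2) and~(3), the other hypotheses of Proposition~\ref{prop:curv} hold with $U=\dot J(t)-\theta J(t)$, for every real $\theta$.

\smallskip
\noindent\textbf{Step 5.} Conclusion.
Proposition~\ref{prop:curv} gives $|\dot J-\theta J|^2+\ip{A}{J^2}\ge0$.
Minimising over $\theta$, we obtain
\[
|\dot J|^2+\ip{A}{J^2}\ge\Bigl(\frac{d}{dt}|J|\Bigr)^2
\]
almost everywhere.
By~\eqref{eq:limit}, the integral of the left side is at most zero.
So $|J|$ is constant and $J=0$, which contradicts the second inequality in~\eqref{eq:limit}.
\end{proof}

To pass from this local statement to a global one, we use the proximal map of the energy, as in the theory of gradient flows on $\cat$ spaces \cite{Mayer}.
The finiteness of the number of types replaces compactness.

\begin{proposition}
\label{prop:chain}
Let $N$ be as in Proposition~\ref{prop:second}, and let $\gamma,\gamma'$ lie in the same connected component of $\{E\le E_0\}\subseteq\Omega$.
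For every $\epsilon>0$, they are joined by a finite sequence in $\Omega$ with steps of length at most $\epsilon$ and with energies at most $\max(E(\gamma),E(\gamma'))$.
\end{proposition}

\begin{proof}
Let $\lambda\ge\max(\kappa,E_0/\epsilon^2)$.
By Proposition~\ref{prop:semi} and the $\cat$ inequality, $E+\lambda\delta(\gamma,\cdot)^2$ has second derivative at least $\lambda$ along unit speed geodesics.
So it has a unique minimiser $P\gamma$.
Comparing two such problems gives
\[
\delta(P\gamma,P\gamma')^2\le4\,\mathrm{diam}(\Omega)\,\delta(\gamma,\gamma'),
\]
so $P$ is uniformly continuous.
It fixes critical paths, and
\[
E(P\gamma)+\lambda\delta(\gamma,P\gamma)^2\le E(\gamma).
\]
In particular, orbits in $\{E\le E_0\}$ have non-increasing energy and steps of length at most $\epsilon$.

Let $\zeta$ be critical with $E(\zeta)\le E_0$.
In a cell containing $\zeta$, the unit directions at $\zeta$ form a compact set.
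On this set the first derivative of $E$ is non-negative, and the second is positive wherever the first vanishes.
Hence there are $r,c>0$ such that $\frac{d}{ds}E(\zeta_s)\ge cs$ for $0<s\le r$, along every unit speed geodesic $\zeta_s$ leaving $\zeta$.
As there are finitely many types, $r$ and $c$ depend only on the spectra of $\zeta$.
So the open $r$-ball around $\zeta$ contains no other critical path, and $E\ge E(\zeta)+c\,\delta(\zeta,\cdot)^2/2$ on it.
If $\rho<r/2$ is so small that $P$ maps the $\rho$-ball into the $r$-ball, then $P$ preserves the \emph{trap}
\[
\{\beta:\delta(\zeta,\beta)<\rho,\ E(\beta)<E(\zeta)+c\rho^2/2\}.
\]
We can choose $\rho$, and the radius of a ball around $\zeta$ inside the trap, to depend only on the spectra of $\zeta$.

Now consider any orbit $\gamma_j=P^j\gamma$ in $\{E\le E_0\}$.
Along a subsequence, the $\gamma_j$ lie in cells of one type and their spectra converge.
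Let $\zeta_j$ be the point with the limiting spectra in the cell of $\gamma_j$.
Then $\delta(\gamma_j,\zeta_j)\to0$ and $E(\zeta_j)=\lim_lE(\gamma_l)$.
Suppose that infinitely many $\zeta_j$ are not critical.
Then infinitely many of them have the same descent direction in a cell of the same type.
This gives points $\beta_j$ and a fixed $\tau>0$ with
\[
E(\beta_j)+\lambda\delta(\zeta_j,\beta_j)^2\le E(\zeta_j)-\tau.
\]
It follows that $E(\gamma_{j+1})<\lim_lE(\gamma_l)$ for some $j$, which is impossible.

So the $\zeta_j$ are eventually critical, and the orbit enters a trap of one of them, say $\zeta$.
All sufficiently late $\zeta_j$ then equal $\zeta$, so the orbit enters arbitrarily small traps and converges to $\zeta$.
Since traps are open and $P$ is continuous, the limit is a locally constant function of the starting point in $\{E\le E_0\}$.
The orbits of $\gamma$ and $\gamma'$ thus have the same limit, and long enough initial parts of them form the required sequence.
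\end{proof}

\begin{theorem}
\label{thm:cat}
For every number of leaves and every closed interval $I\subseteq\R$, the space $\T(I)$ is $\cat$.
In particular, $\mathrm t$-space, which is the orthoscheme complex of the partition lattice up to scaling, is $\cat$.
\end{theorem}

\begin{proof}
It suffices to show that geodesics in $\T=K$ are unique.
The theorem then follows for bounded $I$ from the criterion in Section~\ref{sec:def}, and for unbounded $I$ by taking increasing unions.

Two points are joined by at most countably many geodesics.
Indeed, each geodesic passes through a finite sequence of ranked topologies.
Gluing the corresponding convex sets in a chain, along the intersections of consecutive ones, gives a $\cat$ space.
The geodesic lifts to the unique geodesic between its endpoints in this chain, so it is determined by the sequence.

Suppose that $g,g'\colon[0,1]\to K$ are distinct geodesics of length $\ell$ with the same endpoints.
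Take any $\rho$ with $0<\rho<\max_tD(g(t),g'(t))$.
We will find a geodesic $g''$ with the same endpoints and with $\max_tD(g(t),g''(t))=\rho$.
This gives uncountably many geodesics, a contradiction.

For a positive integer $k$, sample the rescaled paths $kg$ and $kg'$ at the times $i/N$.
We obtain two discrete paths of energy at most $k^2\ell^2$.
Interpolate between them linearly in the variable $e^x$.
The metric $D(e^x,e^{x'})$ is convex along geodesics, and is equivalent to $D(x,x')$ on a bounded range of values.
So the energy stays below a number $E_0$ that depends on $k$ but not on $N$.
Take $N\ge k$ sufficiently large, and apply Proposition~\ref{prop:chain} with sufficiently small $\epsilon$.
Some member $(x_0,\dots,x_N)$ of the resulting sequence satisfies
\[
E\le k^2\ell^2,\qquad\Bigl|\max_iD\bigl(x_i,kg(i/N)\bigr)-k\rho\Bigr|\le1.
\]

Put $g_k(t)=x_{\lfloor Nt\rfloor}/k$.
Then $D(g_k(s),g_k(t))\le\ell\sqrt{|t-s|+1/N}$.
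By Proposition~\ref{prop:near}, $g_k$ stays within $\sqrt m(\log m)/k$ of $K$, and closed bounded subsets of $K$ are compact.
So a subsequence of the $g_k$ converges uniformly to a continuous path $g''$ in $K$ with the given endpoints, and $\max_tD(g(t),g''(t))=\rho$.
For every subdivision $(t_j)$ of $[0,1]$, the energy bound gives
\[
\sum_j\frac{D\bigl(g''(t_{j-1}),g''(t_j)\bigr)^2}{t_j-t_{j-1}}\le\ell^2.
\]
By the Cauchy--Schwarz inequality, the $D$-length of $g''$ is at most $\ell$.
This is also its length in $\T$, which is at least $\ell$.
Equality forces constant speed, so $g''$ is a geodesic.
\end{proof}

We finish this section with the consequences for phylogenetics.
They extend to serially sampled trees, where leaf $a$ has a prescribed height $s_a$.

\begin{corollary}
For any numbers $s_1,\dots,s_n$, the time trees with $u_{ab}\ge\max(s_a,s_b)$ for all $a\ne b$ form a complete $\cat$ space in their path metric.
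In this space and in $\mathrm t$-space, every locally shortest path is the unique shortest path between its ends, and every finite sample of trees has a unique Fr\'echet mean.
\end{corollary}

\begin{proof}
The map $u_{ab}\mapsto\max(u_{ab},s_a,s_b)$ retracts $\T$ onto this closed set.
Subdivide each ranked topology by the hyperplanes $h_t=s_a$.
On each piece, the map keeps some of the node heights, once each, and all other heights of the image are constant.
So it does not increase lengths, and its image is convex by Theorem~\ref{thm:cat}.
The remaining statements hold in every complete $\cat$ space: local geodesics are geodesics \cite[II.1.4]{BH}, and a sum of squared distances is strongly convex.
\end{proof}

\section{Additional open problems}

Theorem~\ref{thm:cat} reduces the optimality of a path in $\mathrm t$-space to a condition at each of its bends.
This does not yet give an efficient algorithm, because many nodes can have the same height at a bend, and the local problem is then of the same kind as the original one.
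\begin{enumerate}
\item Can local optimality at a bend be decided in polynomial time?
Condition~\eqref{eq:stable} is a semistability condition for a tensor, which suggests trying scaling algorithms, at least for approximate geodesics.

\item How well can ranked $\spr$ distances be approximated, and are they fixed parameter tractable?
The relative gap in~\eqref{eq:sandwich} is only inverse polynomial.

\item Noncrossing partitions are the subspaces that are closed under one product and whose annihilators are closed under another.
Can both constraints be rounded off together so that an analogue of Proposition~\ref{prop:curv} applies?
This would be a route to the conjecture of Brady and McCammond.
\end{enumerate}

\end{document}
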